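\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\tX{\tilde X}
\def\eps{\varepsilon}

\begin{document}

\title{Sharp rates in the energy norm for the scaling limit\\ of stochastic dyadic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scaling limit in which inviscid dyadic models with energy-preserving noise approach the deterministic viscous dyadic model. Luo and Wang bounded the error, in negative Sobolev norms and on bounded time intervals, by the largest noise coefficient. We prove convergence in the energy norm, uniformly over all times, and find the exact order of the error for every choice of the coefficients. The constant grows polynomially in the Reynolds number, instead of exponentially. In particular, the limit holds if and only if each coefficient tends to zero. We also obtain the optimal rate in the central limit theorem, and treat all Sobolev exponents $0\le s<1$ and stronger nonlinearities.
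\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the distance between the stochastic inviscid dyadic model
\begin{equation}\label{model}
\d X=B(X)\,\d t+\sqrt{2\nu}\sum_{i,j\ge1}\lambda^i\theta_jA_{i,i+j}X\circ\d W_{i,j},\qquad X(0)=x,
\end{equation}
and the deterministic viscous model
\begin{equation}\label{limit}
\frac{\d\tX}{\d t}=B(\tX)+\nu S\tX,\qquad \tX(0)=x,\qquad S=-{\rm diag}(\lambda^2,\lambda^4,\ldots).
\end{equation}
Here $\lambda>1$, $\nu>0$, $\|\theta\|_{\ell^2}=1$, and the $W_{i,j}$ are independent Brownian motions. In the canonical basis $(e_n)_{n\ge1}$ of $\ell^2$ we have $A_{i,m}X=X_ie_m-X_me_i$. The nonlinearity is $B(X)=B(X,X)$, where
$$B(X,Y)_n=k_{n-1}X_{n-1}Y_{n-1}-k_nX_nY_{n+1},\qquad k_n=\lambda^{\beta n},\quad \beta>0,$$
and components of index $0$ vanish. The case $\beta=1$ is the model of Luo and Wang \cite{LW}.

System \eqref{limit} goes back to Katz and Pavlovi\'c \cite{KP}. Cheskidov \cite{Ch} proved global regularity for $\beta\le2$ and blow-up for $\beta>3$. The range $2<\beta\le5/2$ mimics the 3D Navier--Stokes equations; regularity of nonnegative solutions for $\beta>2$ is studied in \cite{BMR,Zh}. For $\beta=1$ and $\theta=e_1$, Barbato, Flandoli and Morandin proved that \eqref{model} has uniqueness in law \cite{BFM1} and that it loses energy, in spite of the formal conservation law \cite{BFM2}.

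The emergence of viscosity from conservative noise was found by Galeati \cite{Ga} for transport equations. Rates in negative Sobolev norms were given in \cite{FGL}, and central limit theorems in \cite{GL}. Convergence in $L^\infty(0,T;L^2)$ was obtained by Agresti \cite{Ag} for viscous equations. Recently Luo and Tang \cite{LT} obtained it for 2D inviscid models driven by a family of rough Kraichnan noises; in their setting it is not uniform on balls of $L^2$.

For \eqref{model} with $\beta=1$ and $\theta_1\ne0$, Luo and Wang \cite[Theorems 1.4 and 1.5]{LW} proved weak existence, uniqueness in law and, for $\alpha\in(0,1)$, the estimate
\begin{equation}\label{LW-rate}
\E\sup_{t\le T}\|X(t)-\tX(t)\|_{H^{-\alpha}}^2\le C_{T,\alpha,\nu}\,e^{CT\|x\|_{\ell^2}^2/\nu}\|x\|_{\ell^2}^2\|\theta\|_{\ell^\infty}^2,
\end{equation}
where $\|y\|_{H^s}^2=\sum_n\lambda^{2sn}y_n^2$; the exponential factor is displayed in Section 4 of their paper. To our knowledge this is the best estimate in the literature for this model. We improve its norm, its time interval, its constant and its rate, and we show that the new rate is exact.

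We shall work with the It\^o form of \eqref{model}, which is (see \cite[Section 1.1]{LW})
\begin{equation}\label{ito}
\d X_n=\big[B(X)_n-\nu\lambda^{2n}(1+\rho_n)X_n\big]\,\d t+\sqrt\nu\,\d M_n(X),\qquad \rho_n=\sum_{j<n}\lambda^{-2j}\theta_j^2 .
\end{equation}
Here $M=M^++M^-$, with
$$\d M_n^+(Y)=\sqrt2\sum_{m<n}\lambda^m\theta_{n-m}Y_m\,\d W_{m,n-m},\qquad
\d M_n^-(Y)=-\sqrt2\,\lambda^n\sum_{j\ge1}\theta_jY_{n+j}\,\d W_{n,j}.$$
A \emph{weak solution} is a process with continuous adapted components, on some stochastic basis, which satisfies \eqref{ito} and whose $\ell^2$-norm is bounded by a constant on each bounded time interval. These are the $L^\infty$-weak solutions of \cite{LW}. For $\beta<2$ they exist and are unique for every $\theta$, see Proposition \ref{prop-wp}.

For $\beta\le2$ we denote by $\tX$ the unique Leray--Hopf solution of \eqref{limit}. By \cite[Proposition 2.6]{LW}, with $(\lambda^\beta,1/\beta)$ in place of $(\lambda,\alpha)$, it satisfies
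\begin{equation}\label{energy}
\|\tX(t)\|_{\ell^2}^2+2\nu\int_0^t\|\tX\|_{H^1}^2\,\d r=\|x\|_{\ell^2}^2 .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_{L^q}$ for that of $L^q(\R_+)$, and $\sup_t$ for $\sup_{t\ge0}$. The decreasing envelope of a nonnegative sequence $b$ is
$$b_j^*=\sup_{i\ge j}b_i .$$

\subsection{Exact convergence rates to the viscous model}

The following theorem is our main result.

\begin{theorem}\label{thm-main}
Let $0<\beta<2$ and $x\in\ell^2$. Let $X$ be a weak solution of \eqref{model}, and put $b_j=\lambda^{-j}|\theta_j|$.

{\rm(i)} There is $C_0=C_0(\lambda,\beta)$ such that, with
\begin{equation}\label{K}
K=\big(2+\|x\|_{\ell^2}/\nu\big)^{C_0}\|x\|_{\ell^2},
\end{equation}
one has for all $p\ge2$ and $\alpha>0$
\begin{align}
\Big\|\sup_t\|X(t)-\tX(t)\|_{\ell^2}\Big\|_p&\le Kp\,\|b^*\|_{\ell^2},\label{up1}\\
\sup_t\Big\|\,\|X(t)-\tX(t)\|_{\ell^2}\Big\|_p&\le Kp\,\|b\|_{\ell^2},\label{up2}\\
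\Big\|\sup_t\|X(t)-\tX(t)\|_{H^{-\alpha}}\Big\|_p&\le C_{\alpha,\lambda}Kp\,\|b\|_{\ell^\infty}.\label{up3}
\end{align}

{\rm(ii)} All three rates are exact. For $x\ne0$ and $T>0$ there is $c>0$, independent of $\theta$, such that
\begin{equation}\label{low12}
\E\sup_{t\le T}\|X(t)-\tX(t)\|_{\ell^2}^2\ge c\|b^*\|_{\ell^2}^2,\qquad
\sup_{t\le T}\E\|X(t)-\tX(t)\|_{\ell^2}^2\ge c\|b\|_{\ell^2}^2 .
\end{equation}
For $R,T,\alpha>0$ there is $c>0$, independent of $\theta$, such that
\begin{equation}\label{low3}
\sup_{\|x\|_{\ell^2}\le R}\E\sup_{t\le T}\|X(t)-\tX(t)\|_{H^{-\alpha}}^2\ge c\|b\|_{\ell^\infty}^2 .
\end{equation}
\end{theorem}

Since $\|b^*\|_{\ell^2}\le(\lambda^2-1)^{-1/2}\|\theta\|_{\ell^\infty}$, estimate \eqref{up1} contains \eqref{LW-rate}. The two rates agree when $|\theta_j|$ is nonincreasing, but in general they are far apart. For $\theta_j=N^{-1/2}{\bf 1}_{\{N<j\le2N\}}$ the error has order $\lambda^{-N}$ rather than $N^{-1/2}$. For $\theta=e_N$ it has order $\sqrt N\lambda^{-N}$, although $\|\theta\|_{\ell^\infty}=1$. The exact condition for convergence is as follows.

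\begin{corollary}\label{cor-iff}
Let $0<\beta<2$ and $0\ne x\in\ell^2$. Let $X^N$ be weak solutions of \eqref{model} with coefficients $\theta^N$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\theta_j^N\to0$ for each $j$;
\item[\rm(b)] $\E\sup_t\|X^N(t)-\tX(t)\|_{\ell^2}^p\to0$ for all $p\ge2$;
\item[\rm(c)] $X_n^N(t)\to\tX_n(t)$ in probability for all $n$ and $t$.
\end{itemize}
\end{corollary}

\subsection{Optimal rate in the CLT}

Put $\cL Y=B(\tX,Y)+B(Y,\tX)$. For a bounded sequence $\theta$, let $G^\theta$ be the Gaussian process solving
\begin{equation}\label{G}
\d G=(\nu SG+\cL G)\,\d t+\sqrt\nu\,\d M(\tX),\qquad G(0)=0 .
\end{equation}
It is constructed in Section \ref{sec-det} and is linear in $\theta$. The next theorem shows that $\|\theta\|_{\ell^\infty}$ controls the \emph{relative} error of the Gaussian approximation.

\begin{theorem}\label{thm-gauss}
In the setting of Theorem \ref{thm-main}, put $d_j=\lambda^{-j}\theta_j^2$. Then, for $p\ge2$,
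\begin{equation}\label{gauss-up}
\Big\|\sup_t\|X-\tX-G^\theta\|_{\ell^2}\Big\|_p\le Kp\,\|d\|_{\ell^1}\le C_\lambda Kp\,\|\theta\|_{\ell^\infty}\|b\|_{\ell^\infty}.
\end{equation}
For $x\ne0$ and $T>0$ there is $c>0$, independent of $\theta$, such that $\|d\|_{\ell^1}\le c$ implies
\begin{equation}\label{gauss-low}
\sup_{t\le T}\E\|X(t)-\tX(t)-G^\theta(t)\|_{\ell^2}^2\ge c\|d\|_{\ell^2}^2 .
\end{equation}
\end{theorem}

For $\theta=e_N$ we have $d=b$, so that subtracting $G^\theta$ does not improve the order in \eqref{up2}.

The coefficients considered in \cite[Theorem 1.6]{LW} are $\theta_j^N=\sqrt{\eps_N}\,\hat\theta_j{\bf 1}_{\{j\le N\}}$, where $\hat\theta_j=j^{-\alpha_1}$, $0<\alpha_1<1/2$, and $\eps_N$ normalizes $\theta^N$. It is shown there that $\xi^N=(X^N-\tX)/\sqrt{\eps_N}$ and $\xi=G^{\hat\theta}$ satisfy $\sup_{t\le T}\E\|\xi^N-\xi\|_{H^{-\alpha}}^2\to0$. The question of a rate is left open, and we answer it as follows.

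\begin{corollary}\label{cor-clt}
Let $0<\beta<2$ and $0\ne x\in\ell^2$. There are $c,C>0$ such that, for all $p\ge2$ and all large $N$,
$$c\,N^{\alpha_1-1/2}\le\Big\|\sup_t\|\xi^N(t)-\xi(t)\|_{\ell^2}\Big\|_p\le Cp\,N^{\alpha_1-1/2}.$$
\end{corollary}

\subsection{Stronger norms and stronger nonlinearities}

Let $0\le s<1$ and $0<\beta\le2+s$. Assume that \eqref{limit} has a solution
\begin{equation}\label{H}
\tX\in L^\infty(\R_+;H^s)\cap L^2(\R_+;H^{s+1}).
\end{equation}
This holds for all $x\in H^s$ if $\beta\le2$; see Remark \ref{rem-H}, which also gives examples with $2<\beta<3$. We extend the definition of $b$ by setting
\begin{equation}\label{b-delta}
b_j=\lambda^{-(1-s)j}|\theta_j|,\qquad \delta^2=\sum_j\lambda^{-(1-s)j}\theta_j^2 .
\end{equation}
Note that $\delta\to0$ under condition (a) of Corollary \ref{cor-iff}. A solution of \eqref{ito} up to a stopping time $\tau$ is called \emph{regular} if its paths lie in $C([0,T];H^s)\cap L^2(0,T;H^{1/2})$ for all finite $T\le\tau$.

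\begin{theorem}\label{thm-Hs}
Let $0\le s<1$, $0<\beta\le2+s$ and $x\ne0$, and assume \eqref{H}. There are $c,C>0$, independent of $\theta$, with the following property. If $\delta\le c$, then on any stochastic basis \eqref{ito} has a pathwise unique regular solution $X$ up to a stopping time $\tau>0$ such that $\P(\tau<\infty)\le e^{-c/\delta^2}$ and, for all $p\ge2$,
$$c\|b^*\|_{\ell^2}\le\Big\|{\bf 1}_{\{\tau=\infty\}}\sup_t\|X(t)-\tX(t)\|_{H^s}\Big\|_p\le Cp\,\|b^*\|_{\ell^2}.$$
If $\beta<2$, then $X$ agrees up to time $\tau$ with the weak solution.
\end{theorem}

Convergence fails for $s=1$, see Remark \ref{rem-H1}. For $\beta\ge2$ we make no claim about weak solutions that are not regular. We also do not determine the best exponent $C_0$ in \eqref{K}.

The paper is organized as follows. Section \ref{sec-prelim} introduces a space in which the noise is a small perturbation, and proves a polynomial stability bound for \eqref{limit}. In Section \ref{sec-wp} we solve \eqref{ito} around $\tX$ and reduce the error to a Gaussian convolution. Section \ref{sec-rate} analyses this convolution and proves Theorems \ref{thm-main} and \ref{thm-Hs}. The fluctuations are treated in Section \ref{sec-clt}.

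\section{Preliminaries}\label{sec-prelim}

The change of variables $X(t)\mapsto\nu^{-1}X(t/\nu)$ replaces $(\nu,x)$ by $(1,x/\nu)$, so from now on $\nu=1$. We omit the trivial case $x=0$. We fix $s$, $\beta$ and $\tX$ as in \eqref{H}, and use the notation \eqref{b-delta}. Theorems \ref{thm-main} and \ref{thm-gauss} correspond to $s=0$, where $\delta^2=\|d\|_{\ell^1}$.

The constants implicit in $\lesssim$ depend only on $\lambda,\beta,s$. The exponent $C_0=C_0(\lambda,\beta)$, and with it $K$, may increase from line to line.

\subsection{Some basic estimates}

Put $a_{nm}=2\lambda^{2(n\wedge m)}\theta_{|n-m|}^2$ for $n\ne m$, and $a_{nn}=0$. Then
\begin{equation}\label{qv}
\d\langle M_n(Y)\rangle=\sum_ma_{nm}Y_m^2\,\d t,\qquad \sum_ma_{nm}=2\lambda^{2n}(1+\rho_n).
\end{equation}
We write $\{Y\}_n=|Y_{n-1}|+|Y_n|+|Y_{n+1}|$, so that $|B(Y,Y')_n|\le k_n\{Y\}_n\{Y'\}_n$.

\begin{lemma}\label{lem-b}
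One has $\rho_n\le\|b\|_{\ell^2}^2\le\delta^2\le1$, and
$$\|b\|_{\ell^\infty}\le\|b\|_{\ell^2}\le\|b^*\|_{\ell^2}\lesssim\delta,\qquad \delta^2\lesssim\|\theta\|_{\ell^\infty}\|b\|_{\ell^\infty}\le\|b\|_{\ell^\infty}.$$
\end{lemma}

\begin{proof}
We have $\|b^*\|_{\ell^2}^2\le\sum_jjb_j^2\lesssim\delta^2$. With $\mu=\lambda^{1-s}$, the $j$-th term of $\delta^2$ is at most $\min\{\mu^j\|b\|_{\ell^\infty}^2,\,\mu^{-j}\|\theta\|_{\ell^\infty}^2\}$. Summing the two geometric series on either side of their crossing point gives the bound on $\delta^2$. The other inequalities are immediate.
\end{proof}

We use a norm of Chemin--Lerner type \cite{CL}, in which the sum over the modes is taken last. Let $q=4/(1-s)$. For $p\ge q$, let $\cE_p$ be the Banach space of sequences of continuous adapted processes such that
$$\|Y\|_{\cE_p}^2:=\sum_n\lambda^{2sn}\big\|[Y_n]_n\big\|_p^2<\infty,\qquad\mbox{where }\ [y]_n=\|y\|_{L^\infty}+\lambda^{2n/q}\|y\|_{L^q}.$$
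Since $2s+4/q=1+s$, its elements have paths in $C(\R_+;H^s)\cap L^2_{\rm loc}(\R_+;H^{1/2})$. By Minkowski's inequality, $\|\sup_t\|Y\|_{H^s}\|_p\le\|Y\|_{\cE_p}$. Define
$$(\cI f)_n(t)=\int_0^te^{-\lambda^{2n}(t-r)}f_n(r)\,\d r,\qquad (\cJ Y)_n(t)=\int_0^te^{-\lambda^{2n}(t-r)}\,\d M_n(Y)(r).$$
Young's convolution inequality gives
\begin{equation}\label{young}
[(\cI f)_n]_n\le2\min\big\{\lambda^{-n}\|f_n\|_{L^2},\ \lambda^{-2n+2n/q}\|f_n\|_{L^q}\big\}.
\end{equation}
Let $(PY)_n=\lambda^{2n}\rho_nY_n$. The second bound in \eqref{young}, the inequality $k_n\le\lambda^{(2+s)n}$ and H\"older's inequality imply, for $1/p=1/p_1+1/p_2$,
\begin{gather}
\|\cI PY\|_{\cE_p}\le2\delta^2\|Y\|_{\cE_p},\label{P}\\
\|\cI B(Y,Y')\|_{\cE_p}+\|\cI B(Y',Y)\|_{\cE_p}\lesssim\Big\|\sup_{n,t}\lambda^{sn}|Y_n(t)|\Big\|_{p_1}\|Y'\|_{\cE_{p_2}}.\label{bilinear}
\end{gather}

In the energy balance the martingale part exactly cancels the It\^o corrector. In $\cE_p$, by contrast, it is small. We shall use the Burkholder--Davis--Gundy (BDG) inequality for continuous local martingales in the form $\|\sup_t|\mathsf m_t|\|_r\lesssim\sqrt r\,\|\langle\mathsf m\rangle_\infty^{1/2}\|_r$ for $r\ge1$; see \cite{BY}.

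\begin{lemma}\label{lem-J}
For every bounded sequence $\theta$ and every $p\ge q$, one has $\|\cJ Y\|_{\cE_p}\lesssim\sqrt p\,\delta\,\|Y\|_{\cE_p}$.
\end{lemma}

\begin{proof}
Consider first a scalar process with $\d y=-y\,\d t+\d\mathsf m$, $y(0)=0$ and $\d\langle\mathsf m\rangle=\sigma^2\,\d t$. By It\^o's formula,
$$|y(t)|^q+q\int_0^t|y|^q\,\d r=\frac{q(q-1)}2\int_0^t|y|^{q-2}\sigma^2\,\d r+q\int_0^t|y|^{q-2}y\,\d\mathsf m .$$
Let $\Sigma=\|\sigma\|_{L^q}$, and let $F^q=\sup|y|^q+\int|y|^q$, computed up to a localizing stopping time. By H\"older's inequality the first integral on the right is at most $F^{q-2}\Sigma^2$. The second has quadratic variation at most $F^{2q-2}\Sigma^2$. The BDG inequality in $L^{p/q}(\Omega)$ yields
$$\|F\|_p^q\lesssim\|F\|_p^{q-2}\|\Sigma\|_p^2+\sqrt p\,\|F\|_p^{q-1}\|\Sigma\|_p .$$
Hence $\|F\|_p\lesssim\sqrt p\,\|\Sigma\|_p$, and the localization can be removed.

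Now put $z_m=\lambda^{sm}\|[Y_m]_m\|_p$. Rescaling time by $\lambda^{2n}$, and using \eqref{qv} and Minkowski's inequality, we get
\begin{align*}
\lambda^{2sn}\big\|[(\cJ Y)_n]_n\big\|_p^2
&\lesssim p\,\lambda^{(s-1)n}\sum_ma_{nm}\big\|\,\|Y_m\|_{L^q}\big\|_p^2
\le p\,\lambda^{(s-1)n}\sum_ma_{nm}\lambda^{-(1+s)m}z_m^2\\
&=2p\sum_{j<n}\theta_j^2\lambda^{-(1-s)j}z_{n-j}^2+2p\sum_{j\ge1}\theta_j^2\lambda^{-(1+s)j}z_{n+j}^2 .
\end{align*}
Summing over $n$ completes the proof.
\end{proof}

\subsection{Stability of the viscous dyadic model}\label{sec-det}

Let $h(t)=\|\tX(t)\|_{H^{\beta-1}}$. Then $h\in L^2(\R_+)$ by \eqref{H}, and
\begin{equation}\label{L}
|(\cL Y)_n|\le2k_n\{\tX\}_n\{Y\}_n\lesssim\lambda^nh\,\{Y\}_n .
\end{equation}
In particular, the functions $f_m=\lambda^{2(s-1)m}B(\tX)_m^2$ satisfy $\sum_mf_m\lesssim h^2\|\tX\|_{H^s}^2$. Define positive functions $V_m$ and numbers $\kappa_m$ by
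$$\dot V_m=-\lambda^{2m}V_m+f_m,\qquad V_m(0)=\lambda^{2sm}x_m^2+2^{-m}\|x\|_{\ell^2}^2,\qquad \kappa_m=V_m(0)+\int_0^\infty f_m\,\d t .$$
By Young's inequality, $\lambda^{2sm}\tX_m^2$ is a subsolution of this differential equation. Therefore
\begin{equation}\label{V}
\lambda^{2sm}\tX_m^2\le V_m\le\kappa_m,\qquad \lambda^{2m}\int_0^\infty V_m\,\d t\le\kappa_m,\qquad \kappa^2:=\sum_m\kappa_m<\infty,
\end{equation}
and so $\|\tX\|_{\cE_p}\le2\kappa$. If $s=0$, then \eqref{energy} gives $\|h\|_{L^2}\le\|x\|_{\ell^2}$ and $\kappa\lesssim(1+\|x\|_{\ell^2})\|x\|_{\ell^2}$.

\begin{remark}\label{rem-H}
Summing the subsolution inequalities gives
$$\frac{\d}{\d t}\|\tX\|_{H^s}^2+\|\tX\|_{H^{s+1}}^2\lesssim h^2\|\tX\|_{H^s}^2 .$$
For $\beta\le2$, Gronwall's lemma applied to Galerkin approximations proves \eqref{H} for all $x\in H^s$.

For $2<\beta\le2+s$ it suffices to check \eqref{H} on bounded intervals. Indeed, \eqref{energy} then holds, so $\|\tX\|_{H^s}$ is arbitrarily small at some time. After that time the right-hand side is absorbed by the left.

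Smoothness on bounded intervals is known for nonnegative $x\in\bigcap_aH^a$ when $\lambda=2$ and $\beta\le5/2$ \cite{BMR}, and more generally when $\beta\le3$ and $\lambda^{8-2\beta}>2$ \cite[Theorem 1.2]{Zh}.
\end{remark}

The polynomial constant in \eqref{K} comes from a one-sided bound, similar to Oleinik's inequality for the Burgers equation. Its proof establishes a $t^{-2}$ decay of energy. For positive inviscid solutions such a decay was found in \cite{BFM4}; here no sign condition is imposed.

\begin{lemma}\label{lem-oleinik}
If $0<\beta\le2$, then $-\tX_n(t)\lesssim(k_nt)^{-1}$ for all $x\in\ell^2$, $n\ge1$ and $t>0$.
\end{lemma}

\begin{proof}
Suppose that $\tX_n(t)<0$. Since $\frac{\d}{\d t}\tX_n\ge-(k_n\tX_{n+1}+\lambda^{2n})\tX_n$, a nonnegative component stays nonnegative. Thus $\tX_n<0$ on $[0,t]$. By \eqref{energy}, the tail energy $E=\sum_{m\ge n}\tX_m^2$ satisfies on $[0,t]$
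\begin{equation}\label{tail}
\dot E+2\sum_{m\ge n}\lambda^{2m}\tX_m^2=2k_{n-1}\tX_{n-1}^2\tX_n\le0 .
\end{equation}

Let $I=[r,r+T]\subset[0,t]$ and $E_0=E(r)$. For $m\ge n$ put
$$v_m=k_m^{2/3}\int_I\tX_m^2,\qquad g_m=\lambda^{2m}k_m^{-2/3}.$$
The sequence $g_m$ increases geometrically, and $v_m\le E_0/g_m$ by \eqref{tail}. Integrate the equation for $\tX_{m+1}$ over $I$ and divide by $k_m^{1/3}$. Using $k_{m+1}^2=k_mk_{m+2}$, Cauchy's inequality and \eqref{tail}, we find
$$v_m\le\sqrt{v_{m+1}v_{m+2}}+2k_m^{-1/3}\sqrt{E_0}+\lambda\sqrt{g_mTE_0}.$$
Thus $v_m\vee v_{m+1}$ exceeds $v_{m+1}\vee v_{m+2}$ by at most the last two terms. Iterating up to the first $N\ge m$ with $g_N\ge g:=(E_0/T)^{1/3}$ gives
$$v_m\lesssim E_0/g+k_n^{-1/3}\sqrt{E_0}+\sqrt{gTE_0}\lesssim k_n^{-1/3}\sqrt{E_0}+T^{1/3}E_0^{2/3}.$$
Since $E$ is nonincreasing, $TE(r+T)\le\sum_{m\ge n}k_m^{-2/3}v_m$. For $T=A/(k_n\sqrt{E_0})$ this yields $E(r+T)\lesssim(A^{-1}+A^{-2/3})E_0$. Fix $A=A(\lambda,\beta)$ so large that $E(r+T)\le E_0/4$.

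Set $r_0=0$ and $r_{l+1}=r_l+A/(k_n\sqrt{E(r_l)})$ as long as $r_l\le t$. The steps do not decrease, so there is a last index $i$ with $r_i\le t$. For $l\le i$ we have $E(r_l)\ge4^{i-l}E(t)$. Therefore $t<r_{i+1}\le2A/(k_n\sqrt{E(t)})$, and $|\tX_n(t)|\le\sqrt{E(t)}\le2A/(k_nt)$.
\end{proof}

\begin{proposition}\label{prop-T}
The series $\cT=\sum_{l\ge0}(\cI\cL)^l=(I-\cI\cL)^{-1}$ converges in the operator norm of $\cE_p$. Its norm is bounded by a constant $\Gamma\ge1$ independent of $p$ and $\theta$. If $s=0$ and $\beta<2$, one can take $\Gamma=(2+\|x\|_{\ell^2})^{C_0}$.
\end{proposition}

\begin{proof}
Let $F_Y(t)=\sum_n\lambda^{2sn}\|Y_n(t)\|_p^2\le\|Y\|_{\cE_p}^2$. By \eqref{young}, \eqref{L} and Minkowski's inequality,
$$F_{\cI\cL Y}(t)\lesssim\int_0^th^2F_Y\,\d r,\qquad \|\cI\cL Y\|_{\cE_p}^2\lesssim\int_0^\infty h^2F_Y\,\d r .$$
Hence $\|(\cI\cL)^l\|^2\le(C\|h\|_{L^2}^2)^l/l!$, which proves the first two assertions.

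Now let $s=0$ and $\beta<2$. Put $U=\cT Y-Y=\cI\cL(U+Y)$. Almost surely $\cL(U+Y)\in L^2(\R_+;H^{-1})$, so $U\in L^2(\R_+;H^1)$. This justifies the energy estimate below.

Let $n_0\ge1$ be the least integer with $\lambda^{(2-\beta)n_0}\ge4\|x\|_{\ell^2}$, so that $n_0\lesssim\log(2+\|x\|_{\ell^2})$. We take $w_n=2^{-(n\wedge n_0)}$, a truncation of the weight introduced in \cite{BFM3}. Then
\begin{align*}
\sum_nw_nU_n(\cL U)_n&=\sum_n(2w_{n+1}-w_n)k_n\tX_nU_nU_{n+1}-\sum_nw_nk_n\tX_{n+1}U_n^2\\
&\le\frac12\sum_nw_n\lambda^{2n}U_n^2+\gamma(t)\sum_nw_nU_n^2,
\end{align*}
where $\gamma=\sup_n(-k_n\tX_{n+1}-\lambda^{2n}/4)_+$. Here we used that $2w_{n+1}=w_n$ for $n<n_0$, and that $k_n\|x\|_{\ell^2}\le\lambda^{2n}/4$ for $n\ge n_0$. By Lemma \ref{lem-oleinik},
$$\gamma(t)\le\min\big\{k_{n_0}\|x\|_{\ell^2},\,(C_{\lambda,\beta}/t-1/4)_+\big\},\qquad\mbox{so}\qquad \int_0^\infty\gamma\,\d t\lesssim\log(2+\|x\|_{\ell^2}).$$
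From $\dot U=SU+\cL U+\cL Y$ we obtain
$$\frac{\d}{\d t}\sum_nw_nU_n^2\le2\gamma\sum_nw_nU_n^2+\|\cL Y\|_{H^{-1}}^2 .$$
Gronwall's lemma and \eqref{L} give $\sup_t\|U\|_{\ell^2}\le(2+\|x\|_{\ell^2})^{C_0}\sup_t\|Y\|_{\ell^2}$. Finally, by \eqref{young},
$$[U_n]_n\lesssim\lambda^{(\beta-1)n}\|\{\tX\}_n\|_{L^2}\sup_t\|U+Y\|_{\ell^2}.$$
Taking $L^p(\Omega)$-norms and summing the squares, we get $\|U\|_{\cE_p}\le(2+\|x\|_{\ell^2})^{C_0}\|Y\|_{\cE_p}$.
\end{proof}

We can now define the Gaussian processes
$$O=\cJ\tX,\qquad G=G^\theta=\cT O .$$
The identity $G=\cI\cL G+O$ is the mild form of \eqref{G}. By Lemma \ref{lem-J}, for every bounded $\theta$,
\begin{equation}\label{G-bound}
\|G^\theta\|_{\cE_p}\lesssim\Gamma\kappa\sqrt p\,\delta .
\end{equation}

\section{Well posedness and expansion around the limit}\label{sec-wp}

Section \ref{sec-uniq} serves to identify solutions and to remove the condition $\theta_1\ne0$. Section \ref{sec-exp} contains the perturbation argument.

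\subsection{Well posedness}\label{sec-uniq}

We use the equations for second moments, as in \cite{BFM1}. We combine them with the coercivity of the noise in weak norms, an idea of Coghi and Maurelli \cite{CM}.

\begin{lemma}\label{lem-uniq}
Let $X,X'$ solve \eqref{ito} up to a stopping time $\tau$, with the same initial datum and the same Brownian motions. Then $X=X'$ up to time $\tau$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\beta<2$, and on bounded time intervals both are bounded in $\ell^2$ by a constant;
\item[\rm(b)] $\beta\le2+s$, and both are regular.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=X-X'$. We shall choose bounded stopping times $\sigma\le\tau$ before which
$$|B(X)_n-B(X')_n|\le\ell_n\{D\}_n$$
with deterministic $\ell_n$. Put $u_n=\E\int_0^\sigma e^{-\Lambda t}D_n^2\,\d t$ and $(Qu)_n=\sum_ma_{nm}(u_m-u_n)$. It\^o's formula and \eqref{qv} give $\Lambda u_n\le(Qu)_n+4\ell_n\{u\}_n$.

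The positive weights $w$ chosen below satisfy $\sum_n\lambda^{2n}w_nu_n<\infty$ and $Qw\le Cw$. Hence $\sum_{n,m}a_{nm}w_n(u_m+u_n)<\infty$, and the symmetry of $(a_{nm})$ yields
\begin{equation}\label{weighted}
\Lambda\sum_nw_nu_n\le\sum_n\big[(Qw)_n+4\{\ell w\}_n\big]u_n .
\end{equation}
It suffices to bound the bracket by $C'w_n$, since $\Lambda>C'$ then forces $u=0$.

Write $(Qw)_n=2\sum_j\theta_j^2\Delta_{n,j}$, where
$$\Delta_{n,j}=\lambda^{2n}(w_{n+j}-w_n)+{\bf 1}_{\{j<n\}}\lambda^{2(n-j)}(w_{n-j}-w_n).$$
For $w_n=\lambda^{-an}$ and $j<n$ one finds
\begin{equation}\label{power}
\Delta_{n,j}=-\lambda^{(2-a)n}(1-\lambda^{-aj})(1-\lambda^{(a-2)j}).
\end{equation}

In case (a) take $\sigma=\tau\wedge N$ and $\ell_n=C\lambda^{\beta n}$. Let $w_n=\lambda^{-2n}-\lambda^{-(2+\eps)n}$ with $\eps=1-\beta/2$. By \eqref{power}, $\Delta_{n,j}\le-c\lambda^{-\eps n}$ for $j<n$. For $j\ge n$ we have $\Delta_{n,j}\le\lambda^{-2n}-(1-\lambda^{-\eps})$. Thus $(Qw)_n\le(C-c\lambda^{(2-\eps)n})w_n$. This is enough, because $2-\eps>\beta$.

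In case (b) take $w_n=\lambda^{-n}$, for which $(Qw)_n\le-2(1-\lambda^{-1})^2\lambda^{2n}w_n$. Let $\sigma$ be the minimum of $\tau\wedge N$ and the first time at which $Y=X$ or $Y=X'$ satisfies
$$\|Y(t)\|_{H^s}+\int_0^t\|Y\|_{H^{1/2}}^2\,\d r\ge N\qquad\mbox{or}\qquad\sup_{n\ge N}\lambda^{sn}|Y_n(t)|\ge\eps .$$
We may take $\ell_n=C_N+C_\lambda\eps\lambda^{2n}$, which is enough if $\eps=\eps(\lambda)$ is small. On bounded intervals the paths have compact range in $H^s$, so $\sigma\uparrow\tau$ as $N\to\infty$.
\end{proof}

We record the truncated energy balance for \eqref{ito}:
\begin{equation}\label{flux}
\d\sum_{n\le N}X_n^2=\Big[-2k_NX_N^2X_{N+1}+\sum_{n\le N<m}a_{nm}(X_m^2-X_n^2)\Big]\d t+\d\mathsf m_N,
\end{equation}
where $\d\langle\mathsf m_N\rangle=4\sum_{n\le N<m}a_{nm}X_n^2X_m^2\,\d t$.

\begin{proposition}\label{prop-wp}
Let $\beta<2$ and $x\in\ell^2$. For every $\theta$ with $\|\theta\|_{\ell^2}=1$, equation \eqref{ito} has a weak solution on $\R_+$. It is unique pathwise and in law, and $\sup_t\|X(t)\|_{\ell^2}\le\|x\|_{\ell^2}$ almost surely.
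\end{proposition}

\begin{proof}
Solve the first $N$ equations with $X_m=0$ for $m>N$. By \eqref{flux}, these approximations stay in the ball of radius $\|x\|_{\ell^2}$. For each $n$, the drift of $X_n$ and its $\ell^2$-valued diffusion coefficient are bounded on this ball. They are also continuous for the product topology, because $\theta\in\ell^2$.

The approximations are therefore tight in $C(\R_+)^{\mathbb N}$. The standard passage to the limit, jointly with the Brownian motions, gives a weak solution in the same ball. Pathwise uniqueness is Lemma \ref{lem-uniq}(a). It implies uniqueness in law by the Yamada--Watanabe theorem \cite{Ku}.
\end{proof}

\subsection{Expansion around the deterministic solution}\label{sec-exp}

As in \cite{FL}, we cut off the nonlinearity and then show that the cut-off is rarely active. Given $\eta>0$, let $(\Phi Y)_n$ be the point of $[-\eta\lambda^{-sn},\eta\lambda^{-sn}]$ nearest to $Y_n$. Consider the equation
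\begin{equation}\label{Z}
\d Z=\big[SZ+\cL Z+B(\Phi Z)-P(\tX+Z)\big]\,\d t+\d M(\tX+Z),\qquad Z(0)=0 .
\end{equation}
We call $p$ \emph{admissible} if $p\ge q$ and $2p\delta^2\le\eta^2$.

\begin{proposition}\label{prop-Z}
Let $\eta=c_1/\Gamma$, with $c_1=c_1(\lambda,\beta,s)\in(0,1)$ small enough, and suppose that $q$ is admissible. Then \eqref{Z} has a unique solution in $\cE_q$. For all admissible $p$,
\begin{equation}\label{Z-bounds}
\|Z\|_{\cE_{2p}}\lesssim K_1\sqrt p\,\delta,\qquad
\|Z-G\|_{\cE_p}\lesssim K_1p\,\delta^2,\qquad
\|Z-O\|_{\cE_p}\lesssim K_1p\,\|b\|_{\ell^\infty},
\end{equation}
where $K_1=\Gamma^3(1+\kappa+\|h\|_{L^2})\kappa$.
\end{proposition}

\begin{proof}
Equation \eqref{Z} is equivalent to
$$Z=\cT\big[\cJ(\tX+Z)-\cI P(\tX+Z)+\cI B(\Phi Z)\big].$$
Let $q\le r\le\eta^2/\delta^2$. The map $\Phi$ is $1$-Lipschitz in each component. By Lemma \ref{lem-J}, \eqref{P} and \eqref{bilinear} with $p_1=\infty$, the right-hand side has Lipschitz constant $\lesssim\Gamma(\sqrt r\,\delta+\eta)\le2c_1$ on $\cE_r$. For small $c_1$ this constant is at most $1/2$.

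The image of $0$ has norm $\lesssim\Gamma\kappa\sqrt r\,\delta$, and hence so does the fixed point. The fixed point does not depend on $r$, because $\cE_r\subset\cE_q$. This proves the first bound.

Next, $Z-G=\cT[\cJ Z-\cI P(\tX+Z)+\cI B(\Phi Z)]$. Using \eqref{bilinear} with $p_1=p_2=2p$, we get
$$\|Z-G\|_{\cE_p}\lesssim\Gamma\big(\sqrt p\,\delta\|Z\|_{\cE_p}+\delta^2\kappa+\|Z\|_{\cE_{2p}}^2\big)\lesssim K_1p\,\delta^2 .$$

Since $\delta^2\lesssim\|b\|_{\ell^\infty}$, it remains to estimate $G-O=\cT\cI\cL O$. We apply It\^o's isometry to $O_n$. We use the pointwise bound in \eqref{V} for the modes $m<n$, and the integral bound for $m>n$. This gives
\begin{equation}\label{var}
\lambda^{2sn}\E O_n(t)^2\le2\sum_{m\ne n}b_{|n-m|}^2\kappa_m\le2\kappa^2\|b\|_{\ell^\infty}^2 .
\end{equation}
By \eqref{young}, \eqref{L} and Minkowski's inequality,
$$\lambda^{sn}\big\|[(\cI\cL O)_n]_n\big\|_p\lesssim\lambda^{(\beta-1)n}\|\{\tX\}_n\|_{L^2}\,\sup_t\lambda^{sn}\|\{O(t)\}_n\|_p .$$
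As $O$ is Gaussian, we conclude that $\|\cI\cL O\|_{\cE_p}\lesssim\|h\|_{L^2}\,\kappa\sqrt p\,\|b\|_{\ell^\infty}$. The third bound follows.
\end{proof}

For this process $Z$, define
\begin{equation}\label{tau}
\tau=\inf\{t:\|Z(t)\|_{H^s}\ge\eta\}>0,\qquad Z^*=\sup_t\|Z(t)\|_{H^s}.
\end{equation}
Up to time $\tau$ we have $\Phi Z=Z$. Hence $\tX+Z$ is a regular solution of \eqref{ito} up to $\tau$. By Lemma \ref{lem-uniq} it is the only one, and for $\beta<2$ it agrees up to $\tau$ with any weak solution on the same basis. Note also that $Z^*\ge\eta$ on $\{\tau<\infty\}$.

\section{Quantitative convergence rates}\label{sec-rate}

By \eqref{Z-bounds}, $Z-O$ is bounded by the smallest of the three rates in Theorem \ref{thm-main}. We therefore study $O$ first. In lower bounds, the constants $c,C$ may depend on $\tX$ and $T$, but never on $\theta$.

\subsection{The Gaussian convolution}

Write $O=O^++O^-$ according to $M=M^++M^-$. Integration by parts gives $\sup_t|O_n^-|\le2\sup_t|M_n^-(\tX)|$. By the BDG inequality and \eqref{V},
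\begin{equation}\label{Ominus}
\lambda^{2sn}\Big\|\sup_t|O_n^-|\Big\|_p^2\lesssim p\sum_jb_j^2\kappa_{n+j},\qquad\mbox{hence}\qquad
\Big\|\sup_t\|O^-\|_{H^s}\Big\|_p\lesssim\kappa\sqrt p\,\|b\|_{\ell^2}.
\end{equation}
The processes $y_n=\lambda^{sn}O_n^+$, $n\ge2$, are driven by disjoint families of Brownian motions. They are therefore independent, and
\begin{equation}\label{y}
\d y_n=-\lambda^{2n}y_n\,\d t+\lambda^{sn}\,\d M_n^+(\tX),\qquad
\d\langle y_n\rangle=2\lambda^{2n}\sum_{m<n}b_{n-m}^2\lambda^{2sm}\tX_m^2\,\d t .
\end{equation}
Path regularity of stationary $\ell^2$-valued Ornstein--Uhlenbeck processes is a classical subject \cite{IMMTZ,Fe}. Our coefficients depend on time, and we give direct proofs.

\begin{lemma}\label{lem-Oup}
For $p\ge2$ and $n\ge1$,
$$\Big\|\sup_t\|O\|_{H^s}\Big\|_p\lesssim\kappa\sqrt p\,\|b^*\|_{\ell^2},\qquad
\lambda^{sn}\Big\|\sup_t|O_n|\Big\|_p\lesssim\kappa\sqrt{pn}\,\|b\|_{\ell^\infty}.$$
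\end{lemma}

\begin{proof}
By \eqref{Ominus} it is enough to treat $O^+$.

\textbf{Step 1: normalization.} For $n\ge2$ let
$$v_n=\sum_{m<n}(b_{n-m}^*)^2V_m>0,\qquad \zeta_n=y_n^2/v_n .$$
We have $\dot v_n\ge-\lambda^{2n}v_n$ and $\d\langle y_n\rangle\le2\lambda^{2n}v_n\,\d t$. Thus the drift of $\zeta_n$ is at most $\lambda^{2n}(2-\zeta_n)$, and $\d\langle\zeta_n\rangle\le8\lambda^{2n}\zeta_n\,\d t$. In particular $\E\zeta_n(t)\le2$. Since $\zeta_n(t)$ is the square of a centred Gaussian variable, $\E e^{\zeta_n(t)/8}\le\sqrt2$.

\textbf{Step 2: a block of modes.} For $m,J\ge1$ put $U=U_{m,J}=\sum_{m<n\le m+J}\zeta_n$. We claim that
\begin{equation}\label{block}
\Big\|\sup_tV_mU_{m,J}\Big\|_{p/2}\lesssim pJ\kappa_m .
\end{equation}
By independence, $\E e^{U(t)/8}\le2^{J/2}$. The $\zeta_n$ have no cross variation, so the drift of $e^{U/8}$ is at most
$$e^{U/8}\sum_{m<n\le m+J}\lambda^{2n}\Big(\frac{2-\zeta_n}8+\frac{\zeta_n}{16}\Big)\le J\lambda^{2(m+J)}e^{U/8}.$$
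Hence the positive process $F=V_me^{U/8}$ has drift at most $(f_m+J\lambda^{2(m+J)}V_m)e^{U/8}$. Optional stopping and \eqref{V} give, for $u>0$,
$$u\,\P\Big(\sup_tF>u\Big)\le2^{J/2}(1+J\lambda^{2J})\kappa_m\le e^{C_\lambda J}\kappa_m .$$
Therefore $\chi=\big(\log(\sup_tF/\kappa_m)-C_\lambda J\big)_+$ satisfies $\P(\chi>u)\le e^{-u}$. Since $V_m\le\kappa_m$,
$$\frac18V_mU=V_m\log\frac F{\kappa_m}+V_m\log\frac{\kappa_m}{V_m}\le\kappa_m(C_\lambda J+\chi+1).$$
This proves \eqref{block}.

\textbf{Step 3: summation by parts.} The numbers $\omega_J=(b_J^*)^2-(b_{J+1}^*)^2$ are nonnegative, and $\sum_JJ\omega_J=\|b^*\|_{\ell^2}^2$. We have
$$\|O^+\|_{H^s}^2=\sum_nv_n\zeta_n=\sum_{m,J}\omega_JV_mU_{m,J},\qquad
y_n^2\le\|b\|_{\ell^\infty}^2\sum_{m<n}V_mU_{m,n-m}.$$
Both assertions now follow from \eqref{block} and the triangle inequality in $L^{p/2}(\Omega)$.
\end{proof}

\begin{lemma}\label{lem-Olow}
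For $T>0$ one has $\E\sup_{t\le T}\|O^+\|_{H^s}^2\ge c\|b^*\|_{\ell^2}^2-C\|b\|_{\ell^\infty}^2$.
\end{lemma}

\begin{proof}
Fix $m$ with $x_m\ne0$. After decreasing $T$ we may assume that $\tX_m^2\ge x_m^2/2$ on $[0,T]$. Fix an integer $i_0\ge1$ with $\lambda^{-2i_0}\le(1-\lambda^{-2})T$.

\textbf{Step 1: reduction to lacunary sequences.} For $l\ge0$, let $j_l$ maximize $b_j$ over $2^l\le j<2^{l+1}$. Then
$$\|b^*\|_{\ell^2}^2\le\sum_{k\ge0}2^k\sum_{l\ge k}b_{j_l}^2\le2\sum_lj_lb_{j_l}^2 .$$
The terms with $j_l<2i_0$ contribute at most $C\|b\|_{\ell^\infty}^2$. We split the others according to the parity of $l$, and note that $j_{l+2}\ge2j_l$. It thus suffices to prove that
\begin{equation}\label{lacunary}
\E\sup_{t\le T}\sum_{k=1}^ry_{m+i_k}(t)^2\ge c\sum_{k=1}^ri_kb_{i_k}^2
\end{equation}
whenever $i_k\ge2i_{k-1}$ for $1\le k\le r$, with $c$ independent of $r$ and of $i_1,\ldots,i_r$.

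\textbf{Step 2: choice of a time.} Write $z_k=y_{m+i_k}$ and $\eps_k=\lambda^{-2(m+i_k)}$. Let $N_k=\lfloor\eps_{k-1}/\eps_k\rfloor$, so that $N_k\ge\lambda^{i_k}/2$. Set $t_0=0$. Given $t_{k-1}$, let $t_k$ be the first of the times $t_{k-1}+l\eps_k$, $1\le l\le N_k$, at which
\begin{equation}\label{success}
z_k^2\ge\tfrac14x_m^2b_{i_k}^2\,i_k\log\lambda .
\end{equation}
If there is no such time, let $t_k$ be the last of them. Then $0\le t_r-t_k\le\eps_k/(1-\lambda^{-2})$ for $0\le k\le r$. In particular $t_r\le T$.

Fix $k$ and condition on all the processes $z_l$ with $l\ne k$. Then $t_{k-1}$ is deterministic, $t_k$ is a stopping time for $z_k$ with finitely many values, and $t_r$ is a deterministic function of $t_k$.

By \eqref{y}, for $t+\eps_k\le T$ the variable $z_k(t+\eps_k)-e^{-1}z_k(t)$ is centred Gaussian and independent of the past of $z_k$. Its variance is at least $x_m^2b_{i_k}^2/4$. So, given the past, each trial satisfies \eqref{success} with probability at least
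$$\P\big(\mathcal N\ge\sqrt{i_k\log\lambda}\,\big)\ge c\lambda^{-i_k},$$
where $\mathcal N$ is standard normal. There are $N_k$ trials, so \eqref{success} holds at $t_k$ with probability at least $1-e^{-c/2}$.

Given also the path of $z_k$ up to $t_k$, the mean of $z_k(t_r)$ is $e^{-(t_r-t_k)/\eps_k}z_k(t_k)$. By Jensen's inequality,
$$\E z_k(t_r)^2\ge c\,\E z_k(t_k)^2\ge c\,i_kb_{i_k}^2 .$$
Summing over $k$ gives \eqref{lacunary}.
\end{proof}

\subsection{A lower bound from the quadratic variation}

The next estimate does not require $\delta$ to be small when it is applied to a weak solution. Let $Y$ denote either the process $Z$ of Proposition \ref{prop-Z}, or $X-\tX$ for a weak solution $X$. In the second case we take $s=0$ and $\beta<2$. In both cases
$$\d Y_n=\big(g_n-\lambda^{2n}\rho_n\tX_n\big)\,\d t+\d M_n(\tX+Y),\qquad |g_n|\le C\lambda^{2n}\{Y\}_n .$$
In the second case $C$ depends on $x$ only through $\|x\|_{\ell^2}$. It\^o's formula for $Y_n^2$ gives
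\begin{equation}\label{star}
\begin{aligned}
\lambda^{-2n}\sum_ma_{nm}\,\E\int_0^T(\tX_m+Y_m)^2\,\d t
&\le\E Y_n(T)^2+C\,\E\int_0^T\{Y\}_n^2\,\d t\\
&\quad+2\|b\|_{\ell^2}^2\,\E\int_0^T|Y_n\tX_n|\,\d t .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-qv}
For $T>0$ one has $\sup_{t\le T}\E\|Y(t)\|_{H^s}^2\ge c\|b\|_{\ell^2}^2$.
\end{lemma}

\begin{proof}
Multiply \eqref{star} by $\lambda^{2sn}$, keep only the terms with $m<n$, and sum over $n$. The left-hand side becomes $2\|b\|_{\ell^2}^2\,\E\int_0^T\|\tX+Y\|_{H^s}^2\,\d t$. With all norms in $H^s$, we have
$$2\|\tX+Y\|^2-2\|Y\|\|\tX\|\ge\tfrac12\|\tX\|^2-4\|Y\|^2 .$$
Since $\|b\|_{\ell^2}\le1$, it follows that $\|b\|_{\ell^2}^2\int_0^T\|\tX\|_{H^s}^2\,\d t\le C\sup_{t\le T}\E\|Y(t)\|_{H^s}^2$. The integral is positive because $x\ne0$.
\end{proof}

\subsection{Proofs of the convergence theorems}

\begin{proof}[Proof of Theorem \ref{thm-Hs}]
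For small $\delta$ the exponent $q$ is admissible. We take $X=\tX+Z$ and $\tau$ as in \eqref{tau}; the uniqueness assertions were proved there. By \eqref{Z-bounds} and Markov's inequality, $\P(\tau<\infty)\le(C\sqrt p\,\delta)^{2p}$ for admissible $p$. Taking for $p$ a small multiple of $\delta^{-2}$ gives $\P(\tau<\infty)\le e^{-c/\delta^2}$.

For admissible $p$, \eqref{Z-bounds} and Lemma \ref{lem-Oup} give $\|Z^*\|_p\le Cp\|b^*\|_{\ell^2}$. If $p\ge q$ is not admissible, then on $\{\tau=\infty\}$ we have
$$Z^*\le\eta\le2p\delta^2/\eta\le Cp\|b\|_{\ell^\infty}.$$
The case $p<q$ follows from the case $p=q$. This proves the upper bound.

Let $Z_T^*=\sup_{t\le T}\|Z\|_{H^s}$. By Lemma \ref{lem-Olow}, \eqref{Ominus} and \eqref{Z-bounds},
$$\|b^*\|_{\ell^2}\le C\|Z_T^*\|_2+C\|b\|_{\ell^2}.$$
By Lemma \ref{lem-qv}, the last term is at most $C\|Z_T^*\|_2$. On the other hand,
$$\|{\bf 1}_{\{\tau<\infty\}}Z^*\|_2\le\eta^{-1}\|Z^*\|_4^2\le C\|b^*\|_{\ell^2}^2\le C\delta\|b^*\|_{\ell^2}.$$
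Hence there is $\delta_0>0$ such that
\begin{equation}\label{good-low}
\|{\bf 1}_{\{\tau=\infty\}}Z_T^*\|_2\ge c\|b^*\|_{\ell^2}\qquad\mbox{if }\delta\le\delta_0 .
\end{equation}
Taking $T=1$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Here $s=0$ and $q=4$. By Section \ref{sec-det}, $K_1\le K$ and $\eta^{-1}\le(2+\|x\|_{\ell^2})^{C_0}$.

\textbf{Step 1: upper bounds.} We may assume $p\ge4$. If $p$ is not admissible, then
\begin{equation}\label{trivial}
\sup_t\|X-\tX\|_{\ell^2}\le2\|x\|_{\ell^2}\le Kp\,\delta^2 ,
\end{equation}
and (i) follows from Lemma \ref{lem-b}.

If $p$ is admissible, construct $Z$ on the stochastic basis of $X$. Then $X-\tX=Z$ on $\{\tau=\infty\}$, while $Z^*\ge\eta$ on the complement. Hence
$$\sup_t\|X-\tX-Z\|_{\ell^2}\le\big(2\|x\|_{\ell^2}\eta^{-2}+\eta^{-1}\big)(Z^*)^2 .$$
By \eqref{Z-bounds}, we obtain
\begin{equation}\label{expansion}
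\Big\|\sup_t\|X-\tX-G\|_{\ell^2}\Big\|_p\le Kp\,\delta^2,\qquad
\Big\|\sup_t\|X-\tX-O\|_{\ell^2}\Big\|_p\le Kp\,\|b\|_{\ell^\infty}.
\end{equation}
It remains to prove the three bounds with $O$ in place of $X-\tX$. The first estimate of Lemma \ref{lem-Oup} gives \eqref{up1}. The first inequality in \eqref{var}, summed over $n$, gives \eqref{up2}, since $O$ is Gaussian. The second estimate of Lemma \ref{lem-Oup} gives \eqref{up3}, since $\sum_nn\lambda^{-2\alpha n}<\infty$.

\textbf{Step 2: lower bounds.} The second inequality in \eqref{low12} is Lemma \ref{lem-qv}. For $\delta\le\delta_0$ the first follows from \eqref{good-low}. For $\delta>\delta_0$ it follows from the second, because then $\|b^*\|_{\ell^2}\lesssim1\lesssim\delta_0^{-2}\|b\|_{\ell^2}$ by Lemma \ref{lem-b}.

To prove \eqref{low3}, fix $j\ge1$ and take $x=Re_{j+1}$. Then $\tX_1\equiv0$, and \eqref{star} with $n=1$ gives
$$\theta_j^2\,\E\int_0^TX_{j+1}^2\,\d t\le C\sup_{t\le T}\E\|X-\tX\|_{H^{-\alpha}}^2 .$$
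By \eqref{ito}, $|\frac{\d}{\d t}\E X_{j+1}|\le C\lambda^{2j}$. Hence $\E X_{j+1}(t)\ge R/2$ for $t\le c\lambda^{-2j}$, and the left-hand side is at least $cb_j^2$. The constants do not depend on $j$, so \eqref{low3} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
Condition (a) implies $\delta\to0$, hence (b) by \eqref{up1} and Lemma \ref{lem-b}. Clearly (b) implies (c).

Assume (c). Fix $m$ with $x_m\ne0$, and apply \eqref{star} with $n=m+j$ and $Y=X^N-\tX$. By dominated convergence the right-hand side tends to $0$, while $\E\int_0^T(X_m^N)^2\,\d t\to\int_0^T\tX_m^2\,\d t>0$. Hence $\theta_j^N\to0$.
\end{proof}

\begin{remark}\label{rem-H1}
Let $\beta<2$, $x\ne0$ and $T>0$. Then $\P\big(X\in L^2(0,T;H^1)\big)\to0$ as $\delta\to0$, so there is no convergence in $H^1$.

The obstruction is conservation of energy, as in \cite{LT}. We have $\sum_{n,m}a_{nm}X_n^2\le4\|X\|_{H^1}^2$. On the event in question, dominated convergence shows that the integrated drift in \eqref{flux} and $\langle\mathsf m_N\rangle_T$ tend to $0$ as $N\to\infty$. So $\|X(T)\|_{\ell^2}=\|x\|_{\ell^2}$ almost surely on this event. Since $\|\tX(T)\|_{\ell^2}<\|x\|_{\ell^2}$, the claim follows from \eqref{up1}.
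\end{remark}

\section{Central limit theorem}\label{sec-clt}

In this section $s=0$ and $\beta<2$, so that $\delta^2=\|d\|_{\ell^1}$.

\begin{proof}[Proof of Theorem \ref{thm-gauss}]
\textbf{Step 1: upper bound.} We may assume $p\ge4$. For admissible $p$, the first inequality in \eqref{gauss-up} is contained in \eqref{expansion}. Otherwise $\sqrt p\,\delta\le\sqrt2\,\eta^{-1}p\delta^2$, and it follows from \eqref{trivial} and \eqref{G-bound}. The second inequality is Lemma \ref{lem-b}.

\textbf{Step 2: lower bound.} Let $Y=X-\tX$, $D=Y-G$ and $\Delta^2=\sup_{t\le T}\E\|D(t)\|_{\ell^2}^2$. Then
$$\d D=\big[SD+\cL D+B(Y)-PX\big]\,\d t+\d M(Y).$$
Note that $\|b\|_{\ell^2}^2=\sum_j\lambda^{-j}d_j\lesssim\|d\|_{\ell^2}$. By \eqref{up2} with $p=4$ and Lemma \ref{lem-b}, we therefore have $\|B(Y)_n-(PX)_n\|_2\le C_n\|d\|_{\ell^2}$ at all times. It\^o's formula for $D_n^2$ gives
\begin{equation}\label{D}
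\sum_j\theta_j^2\,\E\int_0^TY_{n+j}^2\,\d t\le C_n\big(\Delta^2+\Delta\|d\|_{\ell^2}\big).
\end{equation}

Choose $m\ge2$ such that $\tX_m$ does not vanish identically on $[0,T/2]$. This is possible because $x\ne0$, and $\tX_2\equiv0$ forces $\tX_1\equiv0$. For small $\delta$, \eqref{up2} gives $\E\int_0^{T/2}X_m^2\,\d t\ge c$.

Apply \eqref{star} with $n=m+j$, and average over the terminal time in $[T/2,T]$. Using Young's inequality in the last term, we get, for every $\eps>0$ and uniformly in $j$,
$$cb_j^2\le C_\eps\,\E\int_0^T\{Y\}_{m+j}^2\,\d t+\eps\|d\|_{\ell^2}^2 .$$
Take $\eps=c/2$, multiply by $\theta_j^2$ and sum over $j$. Since $\sum_j\theta_j^2b_j^2=\|d\|_{\ell^2}^2$, estimate \eqref{D} with $n=m-1,m,m+1$ yields
$$\|d\|_{\ell^2}^2\le C\big(\Delta^2+\Delta\|d\|_{\ell^2}\big).$$
This implies \eqref{gauss-low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-clt}]
Let $\vartheta^N_j=\hat\theta_j{\bf 1}_{\{j>N\}}$. Since $G^\theta$ is linear in $\theta$,
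$$\xi^N-\xi=\eps_N^{-1/2}\big(X^N-\tX-G^{\theta^N}\big)-G^{\vartheta^N}.$$
For $\theta=\theta^N$ we have $\lambda^{-1}\eps_N\le\|d\|_{\ell^2}\le\|d\|_{\ell^1}\lesssim\eps_N$. By Theorem \ref{thm-gauss}, for large $N$ the norm of the first term on the right lies between $c\sqrt{\eps_N}$ and $Cp\sqrt{\eps_N}$. By \eqref{G-bound}, the norm of the second is at most $C\sqrt p\,\lambda^{-N/2}$.

Finally, $\eps_N$ is comparable to $N^{2\alpha_1-1}$. This gives the upper bound for all $p\ge2$. It also gives the lower bound for $p=2$, and hence for all $p\ge2$.
\end{proof}

\end{document}
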